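\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\ox}{\otimes}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}

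\title[Torelli theorem for pairs]{A short proof of the Torelli theorem
for the moduli spaces of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz proved that, with a few exceptions, the third cohomology group
of the moduli space of $\tau$-stable pairs with fixed determinant on a
curve $X$ is a polarised pure Hodge structure isomorphic to $H^1(X)$.
We give a short proof, which also removes all but one of the exceptional
cases. The cohomology is read off from a single Quot scheme, in the same
way for every rank and every chamber of $\tau$. The polarisation is
identified by deforming $X$ to first order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a smooth complex projective curve of genus $g\geq 2$,
$L$ is a line bundle of degree $d$ on $X$, and $n\geq 2$. We consider
pairs $(E,\phi)$, where $E$ is a bundle of rank $n$ and determinant $L$,
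and $\phi$ is a non-zero section of $E$. For a real number $\tau$, let
$\frM_X(\tau;n,L)$ be the projective moduli space of $\tau$-semistable
pairs, and $\frM^s_X(\tau;n,L)$ its stable locus. The two spaces agree
unless $\tau$ is one of finitely many critical values. Put
 $$
 \tau_m=\frac dn\,,\qquad
 \tau_L=\begin{cases} d-1 & \text{if } n=2,\\
                      d/(n-1) & \text{if } n\geq 3.\end{cases}
 $$

Singular cohomology has integer coefficients unless we say otherwise. A
bundle $\cE$ on $X\times S$ gives a morphism of mixed Hodge structures
 $$
 \psi:H^1(X)(-1)\longrightarrow H^3(S),\qquad
 \psi(a)=\int_X a\cup c_2(\cE),
 $$
which commutes with pull-back in $S$. We polarise $H^1(X)$ by
$\theta(a,b)=\int_X a\cup b$.

\begin{theorem}\label{thm:main}
Let $\tau\in(\tau_m,\tau_L)$, and suppose that
$(n,g,d,\tau)\neq(2,2,5,3)$.
\begin{enumerate}
\item The Hodge structure $H^3(\frM^s_X(\tau;n,L))$ is pure. It has a
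natural polarisation, which depends only on the algebraic variety
$\frM^s_X(\tau;n,L)$.
\item The map $\psi:H^1(X)(-1)\to H^3(\frM^s_X(\tau;n,L))$ given by the
universal bundle is an isomorphism of polarised Hodge structures.
\end{enumerate}
\end{theorem}

This is the theorem of Mu\~noz \cite[Theorem 1.1]{Mu}. He excludes our
exceptional case and six others: $(n,g,d)=(3,2,2)$, $(3,2,4)$, $(3,2,6)$,
and $(n,g,d,\tau)=(2,3,5,3)$, $(2,2,6,4)$, $(3,2,5,2)$. In \cite{Mu} a
polarisation is called natural if it is constructed in families. Ours has
this property too, by (2), since $\psi$ and $\theta$ are defined in
families. Part (2) is printed in \cite{Mu} without the superscript $s$,
but it is stated and proved for the stable locus in Theorem 5.6 and
Proposition 6.2 there; see also Remark \ref{rem:singular}.

\begin{corollary}\label{cor:torelli}
Let $(X,n,L,\tau)$ and $(X',n',L',\tau')$ satisfy the hypotheses of
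Theorem \ref{thm:main}. Each of the following implies $X\cong X'$:
\begin{itemize}
\item $\frM^s_X(\tau;n,L)\cong\frM^s_{X'}(\tau';n',L')$;
\item $\frM_X(\tau;n,L)\cong\frM_{X'}(\tau';n',L')$.
\end{itemize}
\end{corollary}

The proof in \cite{Mu} is an induction which alternates between pairs and
bundles. It starts from Thaddeus' description of the rank two spaces
\cite{Th}. In each rank it follows $H^3$ along the whole chain of flips,
whose ends lie over the moduli spaces of bundles of ranks $n-1$ and $n$,
and several cases of low genus need arguments of their own. The
polarisations are compared by constructing all these spaces over the
moduli of curves and applying a lemma of Arapura and Sastry
\cite[Lemma 8.1.1]{AS}. The same induction is used for the Brauer group
in \cite{BLM}.

\medskip

Our strategy is to complete $\phi$ to a generic frame of $E$, by adding
$n-1$ sections with poles. The framed bundles form a smooth projective
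Quot scheme $Q$ which does not depend on $\tau$, and a $\CC^*$-action
shows that $H^3(Q)\cong H^1(X)$ (Section \ref{sec:quot}). One tangent
space estimate (Section \ref{sec:codim}) shows that $Q$ agrees, outside
codimension two, with a vector bundle over the moduli space of pairs.
This gives the Hodge structure (Section \ref{sec:cohomology}). Finally,
first-order deformations of $X$ reduce the comparison of polarisations to
the existence of an eigenvector (Section \ref{sec:polarisation}). There
is no induction and no chain of flips, and neither moduli of bundles nor
moduli of curves are used.

Several ingredients are borrowed. The map $\psi$ goes back to
\cite{MN,NR}. The torus action on the Quot scheme is due to Bifet
\cite{Bi}; see also \cite{BDH}. The work closest to ours in method is that
of Bifet, Ghione and Letizia \cite{BGL}, who use these Quot schemes to
compute the Betti numbers of the moduli spaces of bundles. We treat very
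unstable bundles as in their Proposition 5.2. (In the opposite direction,
stable pairs are used to study Quot schemes in \cite{GI}.) The numbers
\eqref{eqn:c} are those found for the flip loci in \cite{BGG,Mu}, and the
use of weights in Lemma \ref{lem:remove} is taken from \cite{Mu}. Section
\ref{sec:polarisation} rests on a first-order form of the classical fact
that the theta class generates the N\'eron--Severi group of a very
general Jacobian.

\section{Moduli spaces of pairs}\label{sec:pairs}

From now on $\tau\in(\tau_m,\tau_L)$; in particular $d>0$. Let $K$ be the
canonical bundle of $X$. Fix $x\in X$ and write $E(k)=E\ox\cO(kx)$. For a
pair $(E,\phi)$ we always put $F=E/\cO\phi$. This sheaf has rank $n-1$
and may have torsion.

Let $\mu$ denote the slope. A pair is \emph{$\tau$-stable} if
\begin{itemize}
\item $\mu(E')<\tau$ for all subbundles $E'\neq0$, and
\item $\mu(E/E')>\tau$ for all subbundles $E'\neq E$ containing $\phi$.
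\end{itemize}
Weak inequalities define $\tau$-semistability. Both conditions are open.
We take for granted that semistable pairs have a projective coarse moduli
space $\frM_\tau=\frM_X(\tau;n,L)$, and that its open subset
$\frM^s_\tau$ is a fine moduli space of stable pairs. This is
\cite[\S1]{HL}, applied to $\phi^*:E^*\to\cO$ with $\delta=n\tau-d$.

Call $\tau$ \emph{critical} if it is a fraction with denominator less
than $n$. For any other $\tau$ we have $\frM^s_\tau=\frM_\tau$. A line
bundle quotient of a $\tau$-semistable pair has degree at least
$d-(n-1)\tau>0$. By Serre duality, such a pair therefore satisfies
\begin{equation}\label{eqn:vanishing}
 H^1(E(k))=0\qquad\text{for } k\geq 2g-2 .
\end{equation}
A $\tau$-stable pair has $\Hom(F,E)=0$, because the image of a non-zero
map would have slope both greater and smaller than $\tau$.

We recall the usual deformation theory. Let $W\to E$ be an injective
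sheaf map between bundles. Its deformations, with $W$ fixed, are governed
by the complex $[\cEnd\, E\to\cHom(W,E)]$, whose hypercohomology is
$\Ext^*(E/W,E)$. They are unobstructed, as $\Ext^2$ vanishes on a curve.
The derivative of the determinant is the trace
 $$
 \tr:\Ext^1(E/W,E)\longrightarrow\Ext^1(E,E)\longrightarrow H^1(\cO).
 $$
If $\pi:E\to E/W$ is the projection, the Serre dual of $\tr$ is
\begin{equation}\label{eqn:dual}
 H^0(K)\longrightarrow\Hom(E,(E/W)\ox K),\qquad
 \omega\mapsto\pi\ox\omega .
\end{equation}
For a pair, $W=\cO$ and $E/W=F$ has positive rank. So \eqref{eqn:dual} is
injective and $\tr$ is onto. Thus $\frM^s_\tau$ is smooth, with tangent
space
 $$
 T_{(E,\phi)}=\ker\bigl(\tr:\Ext^1(F,E)\to H^1(\cO)\bigr).
 $$
We use this notation for unstable pairs as well.

\section{A Quot scheme}\label{sec:quot}

Set $m=n^2g$, $\ell=d+(n-1)m$, and
 $$
 W=W_1\oplus\dots\oplus W_n=\cO\oplus\cO(-m)^{\oplus(n-1)} .
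 $$
Let $Q$ parametrise injective sheaf maps
$s=(\phi,s_2,\dots,s_n):W\to E$, where $E$ is a bundle of rank $n$ and
determinant $L$. Dualising $s$, we see that $Q$ is a fibre of the
determinant map from the Quot scheme of length $\ell$ quotients of $W^*$
to $\Pic^dX$. So $Q$ is projective, and there is a universal bundle $\cE$
on $X\times Q$.

If a form $\omega\neq0$ were in the kernel of \eqref{eqn:dual}, then
$E/W$ would be a quotient of $E|_{\operatorname{div}\omega}$. This is
impossible, since $\ell>n(2g-2)$. Hence $Q$ is smooth, and $T_sQ$ is the
kernel of the trace on $\Ext^1(E/W,E)$.

\begin{proposition}\label{prop:Q}
The variety $Q$ is connected, $H^1(Q)=0$, $H^2(Q)\cong\ZZ^2$, and
$\psi:H^1(X)\to H^3(Q)$ is bijective.
\end{proposition}

\begin{proof}
We use the integral form of the Bia\l ynicki-Birula formula \cite{BB,CS}.
If $\CC^*$ acts on a smooth projective variety $Q$, and $\nu(Z)$ is the
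number of negative weights of $TQ$ along a component $Z$ of the fixed
locus, then
 $$
 H^k(Q)\cong\bigoplus_Z H^{k-2\nu(Z)}(Z).
 $$

Let $\CC^*$ act on $W_i$ with weight $i$. The fixed points in $Q$ are the
inclusions $W\subset\bigoplus W_i(D_i)$, where the $D_i$ are effective
divisors whose sum lies in the linear system
$\PP=|L\ox\det W^*|\cong\PP^{\ell-g}$. At such a point,
 $$
 \Ext^1(E/W,E)=\bigoplus_{i,j}\Ext^1\bigl(W_i(D_i)/W_i,\,W_j(D_j)\bigr).
 $$
The $(i,j)$ summand has dimension $\deg D_i$ and weight $j-i$. The trace
is invariant, so it kills the summands of non-zero weight. Therefore
$\nu=\sum_i(i-1)\deg D_i$.

The only component with $\nu=0$ is $\PP$. The only one with $\nu=1$ is
 $$
 P=\{(G,y)\in\PP\times X\ ;\ y\in G\},\qquad D_1=G-y,\quad D_2=y,
 $$
and the projection $z:P\to X$ is a $\PP^{\ell-g-1}$-bundle. This gives
$H^k(Q)$ for $k\leq2$, and shows that $H^3(Q)\cong H^1(P)\cong\ZZ^{2g}$.

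Let $h$ be the hyperplane class of $\PP$, so that
$H^3(P)=h\cup z^*H^1(X)$. On $X\times P$, let $\eta$ be the class of
$\{x\}\times P$ and $\Delta$ the class of the graph of $z$. Up to
multiples of $\eta$, the Chern roots of $\cE|_{X\times P}$ are
$h-\Delta,\Delta,0,\dots,0$. For $a\in H^1(X)$ we have $a\cup\eta=0$ and
$a\cup\Delta^2=0$ for dimension reasons. So
 $$
 \psi(a)|_P=\int_X a\cup(h-\Delta)\cup\Delta=h\cup z^*a .
 $$
Thus the composite $H^1(X)\to H^3(Q)\to H^3(P)$ is bijective. All three
groups are isomorphic to $\ZZ^{2g}$, so $\psi$ is bijective.
\end{proof}

\section{Codimension estimates}\label{sec:codim}

Let $(E,\phi)$ be a pair and $0\neq E'\neq E$ a subbundle, with quotient
$E''$. Write $n',d'$ and $n'',d''$ for their ranks and degrees, and $F'$
for the image of $E'$ in $F$. We say that $E'$ is of the \emph{first
kind} if it does not contain $\phi$, so that $F'\cong E'$. Otherwise it
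is of the \emph{second kind}, and $F'=E'/\cO\phi$. The \emph{type} of
$E'$ consists of $n'$, $d'$ and its kind. By Riemann--Roch, the number
$c=\dim\Ext^1(F',E'')-\dim\Hom(F',E'')$ is
\begin{equation}\label{eqn:c}
 c=\begin{cases}
  n'n''(g-1)+(nd'-n'd) & \text{(first kind)},\\
  (n'-1)n''(g-1)+\bigl(n''d-(n-1)d''\bigr) & \text{(second kind)}.
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:codim}
The locus in $Q$ where $E$ has a subbundle of a given type has
codimension at least $\min\{c,3\}$.
\end{proposition}

\begin{proof}
We first show that the natural map $\rho:T_{(E,\phi)}\to\Ext^1(F',E'')$
is onto. It suffices that $\Ext^1(F,E)\to H^1(\cO)\oplus\Ext^1(F',E'')$
be onto. Dually, the subspaces $\pi\ox H^0(K)$ and $\Hom(E'',F'\ox K)$ of
$\Hom(E,F\ox K)$ must meet only in $0$. Suppose that $\pi\ox\omega$ lies
in the second one, with $\omega\neq0$. It kills $E'$, so $F'$ has rank
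$0$. It takes values in $F'\ox K$, so $F'$ has rank $n-1$. This is a
contradiction.

Next, $\rho$ kills every first-order deformation of $(E,\phi)$ to which
$E'$ extends, where for the second kind we ask that it still contain the
section. Indeed, let $\cEnd'E$ be the sheaf of endomorphisms preserving
$E'$. Such a deformation comes from the subcomplex $[\cEnd'E\to E]$ or
$[\cEnd'E\to E']$ of $[\cEnd\,E\to E]$, according to the kind. In both
cases the quotient complex computes $\Ext^*(F',E'')$.

The sequence $0\to\cO(-m)^{\oplus(n-1)}\to F\to E/W\to0$ shows that the
cokernel of the forgetful map $T_sQ\to T_{(E,\phi)}$ embeds in
$H^1(E(m))^{\oplus(n-1)}$. Hence the composite
$T_sQ\to\Ext^1(F',E'')$ has rank at least $c-(n-1)h^1(E(m))$.

The points $(s,E')$, with $E'$ of the given type, form a locally closed
subscheme of a relative Quot scheme over $Q$. Let $Z\subset Q$ be the
closure of the image of one of its irreducible components. By generic
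smoothness, at a general point of that component $T_sZ$ consists of
deformations to which $E'$ extends. Therefore, for general $s\in Z$,
\begin{equation}\label{eqn:estimate}
 \codim Z\ \geq\ c-(n-1)\,h^1(E(m)).
\end{equation}

It remains to see that the locus where $H^1(E(m))\neq0$ has codimension
at least $3$. At every point of $Q$,
 $$
 h^1(E(m))=\dim\Hom(E,K(-m))\leq\dim\Hom(W,K(-m))=(n-1)g .
 $$
The kernel of a non-zero map $E\to K(-m)$ is a subbundle with $n''=1$ and
$d''\leq2g-2-m<0$. It is therefore of the second kind, and has
$c\geq m-2g+2$. By \eqref{eqn:estimate}, the locus in question has
codimension at least $m-2g+2-(n-1)^2g=(2n-3)g+2\geq3$.
\end{proof}

Let $Q_\tau\subset Q$ be the open set where $(E,\phi)$ is $\tau$-stable.

\begin{corollary}\label{cor:two}
The complement of $Q_\tau$ in $Q$ has codimension at least $2$.
\end{corollary}

\begin{proof}
If $\mu(E')\geq\tau$, then $\mu(E'')<d/n<\tau$. So a pair which is not
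$\tau$-stable has either a subbundle of the first kind with
$\mu(E')\geq\tau>d/n$, or one of the second kind with
$\mu(E'')\leq\tau<d/(n-1)$. Finitely many such types occur on $Q$. In
both cases the second summand in \eqref{eqn:c} is a positive integer. So
is the first summand, except for the second kind with $n'=1$. In that
case $c=(n-1)d'>0$. This is at least $2$ if $n\geq3$, and also if $n=2$,
since then $d'\geq d-\tau>1$.
\end{proof}

\section{Cohomology groups in low degree}\label{sec:cohomology}

\begin{lemma}\label{lem:remove}
Let $Z$ be a closed subset of a smooth variety $Y$. Suppose that
$\codim Z\geq3$, or that $\codim Z=2$ and $H^3(Y-Z)$ is pure of weight
$3$. Then $H^i(Y)\to H^i(Y-Z)$ is bijective for $i\leq3$.
\end{lemma}

\begin{proof}
The groups $H^i_Z(Y)$ vanish for $i\leq3$, and $H^4_Z(Y)$ is a sum of
copies of $\ZZ(-2)$, one for each component of $Z$ of codimension $2$. In
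particular it is torsion-free and of weight $4$. So in either case the
connecting map $H^3(Y-Z)\to H^4_Z(Y)$ is zero.
\end{proof}

\begin{lemma}\label{lem:bundle}
Every $\tau$-semistable pair comes from a point of $Q$. The variety
$Q_\tau$ is an open subset of a vector bundle over $\frM^s_\tau$, and its
complement has codimension at least $3$ in each fibre.
\end{lemma}

\begin{proof}
Let $(E,\phi)$ be $\tau$-semistable and $s_2,\dots,s_n\in H^0(E(m))$. If
$s:W\to E$ is not injective, then some $s_i$ lies in $H^0(E'(m))$, where
$E'\neq E$ is the subbundle generated by $\phi,s_2,\dots,s_{i-1}$. This
imposes at least three conditions on $s_i$, since
$H^0(E(m))\to H^0(E(m)|_{3x})$ is onto by \eqref{eqn:vanishing}.

Again by \eqref{eqn:vanishing}, the spaces $H^0(E(m))^{\oplus(n-1)}$ form
a vector bundle over the fine moduli space $\frM^s_\tau$. Its open subset
of injective maps represents the same functor as $Q_\tau$.
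\end{proof}

From now on $(n,g,d,\tau)\neq(2,2,5,3)$, and we write $U=\frM^s_\tau$.

\begin{lemma}\label{lem:compact}
Let $\tau^\pm=\tau\pm\epsilon$, with $\epsilon>0$ small. One of the smooth
projective varieties $\frM_{\tau^\pm}$ contains $U$ as an open subset
whose complement has codimension at least $3$.
\end{lemma}

\begin{proof}
Both contain $U$. By Lemma \ref{lem:bundle} the codimensions can be
computed in $Q$, where Proposition \ref{prop:codim} applies. A pair in
$\frM_{\tau^+}-U$ has a subbundle of the first kind with $\mu(E')=\tau$.
Then $c\geq3$, unless $n=g=2$ and $\tau=(d+1)/2$ is an integer. In that
case we use $\tau^-$. A pair in $\frM_{\tau^-}-U$ has a subbundle of the
second kind with $d''=\tau$. So $c=d-\tau>1$, and $c=2$ only for
$(d,\tau)=(5,3)$.
\end{proof}

\begin{theorem}\label{thm:H3}
We have $H^1(U)=0$ and $H^2(U)\cong\ZZ^2$. The Hodge structure $H^3(U)$
is pure, and $\psi:H^1(X)(-1)\to H^3(U)$ is an isomorphism.
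\end{theorem}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:remove} we may assume that $\tau$
is not critical. Then $U$ is smooth and projective. Lemmas
\ref{lem:bundle} and \ref{lem:remove} give $H^i(U)\cong H^i(Q_\tau)$ for
$i\leq3$. In particular $H^3(Q_\tau)$ is pure of weight $3$. Now
Corollary \ref{cor:two} and Lemma \ref{lem:remove} give
$H^i(Q)\cong H^i(Q_\tau)$ for $i\leq3$. These isomorphisms commute with
$\psi$, because the two universal bundles have the same pull-back to
$X\times Q_\tau$. Proposition \ref{prop:Q} completes the proof.
\end{proof}

\section{Identifying the polarisation}\label{sec:polarisation}

By a \emph{model} of $U$ we mean a smooth projective variety $Y$ which
shares with $U$ an open subset $V$, such that $U-V$ and $Y-V$ have
codimension at least $3$. Models exist by Lemma \ref{lem:compact}.

Fix a model $Y$, of dimension $N$. Lemma \ref{lem:remove} identifies the
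Hodge structures $H^i(Y)$ and $H^i(U)$ for $i\leq3$. Since $H^1(Y)=0$ and
$H^3(Y)\neq0$, we have $N\geq3$. Since $b_2(Y)=2$ and $h^{1,1}(Y)\geq1$,
we have $H^{0,2}(Y)=0$. Contraction with a class $\zeta\in H^1(Y,T_Y)$ is
a derivation of the algebra $\bigoplus H^q(Y,\Omega^p_Y)$, of bidegree
$(-1,1)$ in $(p,q)$. We denote it by $\zeta\ctr{}$.

\begin{lemma}\label{lem:deform}
For every $\xi\in H^1(X,T_X)$ there is $\zeta\in H^1(Y,T_Y)$ such that
$\zeta\ctr\psi(a)=\psi(\xi\ctr a)$ for all $a\in H^0(K)$.
\end{lemma}

\begin{proof}
Let $X_t$ be the deformation of $X$ over $\CC[t]/(t^2)$ with class $\xi$,
and extend $L$ to a line bundle $L_t$ on it. Cover $U$ by affine open
sets $U_i$. Since $\Ext^2(F,E)=0$ at each point, the universal pair
extends from $X\times U_i$ to $X_t\times U_i$. Since the trace is onto,
we can choose the extension to have determinant $L_t$, up to a line
bundle from the base. Over $U_i\cap U_j$ the two extensions then differ
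by a section $v_{ij}$ of $\ker(\tr)=T_U$. That is, one is isomorphic to
the pull-back of the other by the automorphism $1+tv_{ij}$. The
isomorphism is unique, as $\Hom(F,E)=0$. Gluing by the cocycle $(v_{ij})$
gives a first-order deformation $U_t$ of $U$, with class
$\zeta\in H^1(U,T_U)$ say, and an extension of $\cE$ to the product of
$X_t$ and $U_t$ over $\CC[t]/(t^2)$.

This deformation of $X\times U$ has class $\kappa=\xi+\zeta$. The
obstruction to extending a bundle along a first-order deformation is the
contraction of its Atiyah class with the class of the deformation (see
e.g.\ \cite{HT}). So $\kappa\ctr\at(\cE)=0$. The class
$c_2(\cE)\in H^2(X\times U,\Omega^2)$ is a constant multiple of
$(\tr\at(\cE))^2-\tr(\at(\cE)^2)$, so $\kappa\ctr c_2(\cE)=0$. Hence
 $$
 \kappa\ctr\bigl(a\cup c_2(\cE)\bigr)=(\xi\ctr a)\cup c_2(\cE).
 $$
Take the K\"unneth component along $H^1(X,K)$. On the left, contraction
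with $\xi$ contributes nothing to it. We get
$\zeta\ctr\psi(a)=\psi(\xi\ctr a)$ in $H^2(U,\Omega^1_U)$.

Now restrict to $V$. As $c_2(\cE)|_{X\times V}$ extends to an algebraic
cycle class on $X\times Y$, the classes $\psi(a)$ and $\psi(\xi\ctr a)$
on $V$ are the restrictions of the corresponding classes in $H^{2,1}(Y)$
and $H^{1,2}(Y)$. The local cohomology of a vector bundle along $Y-V$
vanishes in degrees at most $2$. So $H^1(Y,T_Y)=H^1(V,T_V)$, and
$H^2(Y,\Omega^1_Y)$ injects into $H^2(V,\Omega^1_V)$. Thus $\zeta|_V$
extends to $Y$, and the identity holds there.
\end{proof}

\begin{proposition}\label{prop:polarisation}
For every $H\in H^2(Y)$, the form
 $$
 q_H(a,b)=-\int_Y\psi(a)\cup\psi(b)\cup H^{N-3}
 $$
on $H^1(X)$ is a multiple of $\theta$. If $H$ is ample, it is a positive
multiple.
\end{proposition}

\begin{proof}
Let $a,b\in H^0(K)=H^{1,0}(X)$. The class $H$ has type $(1,1)$. So
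$\psi(a)\cup\psi(b)\cup H^{N-3}$ has type $(N+1,N-1)$, and is zero.
Contract it with the class $\zeta$ of Lemma \ref{lem:deform}. Since
$\zeta\ctr H\in H^{0,2}(Y)=0$ and $q_H$ is alternating, we obtain
 $$
 q_H(a,\xi\ctr b)=q_H(b,\xi\ctr a)\qquad
 \text{for all }\xi\in H^1(X,T_X).
 $$
Define an endomorphism $e$ of $H^0(K)$ by $q_H(a,\beta)=\theta(e(a),\beta)$
for $\beta\in H^{0,1}(X)$. Up to a non-zero constant,
$\theta(a,\xi\ctr b)$ is the Serre pairing of $\xi$ with the quadratic
differential $ab$. So the last equation says that
 $$
 e(a)\,b=a\,e(b)\qquad\text{in } H^0(K^2).
 $$
Take for $b$ an eigenvector of $e$, with eigenvalue $\lambda$. Dividing by
$b$ gives $e(a)=\lambda a$ for all $a$. Both $q_H$ and $\theta$ vanish on
$H^{1,0}\times H^{1,0}$ and on its conjugate, so $q_H=\lambda\theta$.

If $H$ is ample, all of $H^3(Y)$ is primitive, because $H^1(Y)=0$. The
Hodge--Riemann relations then say that $q_H$ is a polarisation, so
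$\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:H3}, only the polarisation remains. Choose a model $Y$
of $U$ and an ample class $H$ on $Y$. Polarise $H^3(U)=H^3(Y)$ by the form
$-\int_Y\alpha\cup\beta\cup H^{N-3}$, divided by the greatest common
divisor of its values. Since $\theta$ is unimodular, Proposition
\ref{prop:polarisation} shows that this form corresponds to $\theta$
under $\psi$. In particular it is independent of $Y$ and $H$, so it
depends only on the variety $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torelli}]
Let $U$ and $U'$ be the two stable loci. If they have a common model, then
$H^1(X)\cong H^1(X')$ as polarised Hodge structures, and $X\cong X'$ by
the classical Torelli theorem. This settles the case $U\cong U'$.

For the second case, note that $\frM_\tau$ is the image of an open subset
of $Q$ by Lemma \ref{lem:bundle}, so it is irreducible. Let
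$Y=\frM_{\tau^\pm}$ be as in Lemma \ref{lem:compact}. Its points are
$\tau$-semistable pairs, so there is a morphism $Y\to\frM_\tau$ extending
the identity of $U$. It is proper and dominant, hence onto. So
$\frM_\tau-U$ has codimension at least $3$, and likewise for $X'$. If we
identify the two projective moduli spaces, $V=U\cap U'$ therefore makes
$Y$ a model of both $U$ and $U'$.
\end{proof}

We end with two remarks on the comparison with \cite{Mu}. Neither is used
above.

\begin{remark}\label{rem:same}
The pairing of \cite[Section 6]{Mu} is
$\langle\alpha\cup\beta,[Z]\rangle$, where $Z\subset U$ is a general
three-dimensional linear section of $\frM_\tau$. Under $\psi$ it becomes
$-q_H$, where $H$ is the pull-back of the hyperplane class to
$Y=\frM_{\tau^\pm}$. By Proposition \ref{prop:polarisation} it is
proportional to ours.
\end{remark}

\begin{remark}\label{rem:singular}
Theorem \ref{thm:main}(2) fails if $\frM^s_\tau$ is replaced by
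$\frM_\tau$. Take $n=2$, $g\geq3$ and $\tau=d-k$ an integer, so that
$k\geq2$. The map $Y=\frM_{\tau^+}\to\frM_\tau$ contracts $S=Y-U$, which
is a $\PP^{k-1}$-bundle, onto its base $\Sigma=\mathrm{Sym}^kX$
\cite[\S3]{Th}. With rational coefficients,
$H^2(Y)\oplus H^2(\Sigma)\to H^2(S)$ is onto. So $H^3(\frM_\tau)$ is the
kernel of $H^3(Y)\to H^3(S)/H^3(\Sigma)$. On $X\times S$ the bundle $\cE$
is an extension of $\cO(\cD)$ by $L(-\cD)\ox\cO_S(1)$, where $\cD$ is the
universal divisor. Hence $\psi(a)$ maps to
$c_1(\cO_S(1))\cup\int_Xa\cup[\cD]$, which is non-zero for $a\neq0$.
Therefore $H^3(\frM_\tau,\QQ)=0$.
\end{remark}

\begin{thebibliography}{BGG}

\bibitem[AS]{AS} D. Arapura and P. Sastry, \emph{Intermediate Jacobians
and Hodge structures of moduli spaces}, Proc. Indian Acad. Sci. Math.
Sci. \textbf{110} (2000), 1--26.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions
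of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[Bi]{Bi} E. Bifet, \emph{Sur les points fixes du sch\'ema
$\mathrm{Quot}_{\cO_X^r/X/k}$ sous l'action du tore
$\mathbf{G}_{m,k}^r$}, C. R. Acad. Sci. Paris S\'er. I \textbf{309}
(1989), 609--612.

\bibitem[BGL]{BGL} E. Bifet, F. Ghione and M. Letizia, \emph{On the
Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann.
\textbf{299} (1994), 641--672. Numbering as in arXiv:alg-geom/9203004.

\bibitem[BDH]{BDH} I. Biswas, A. Dhillon and J. Hurtubise, \emph{Brauer
groups of Quot schemes}, arXiv:1212.2081.

\bibitem[BLM]{BLM} I. Biswas, M. Logares and V. Mu\~noz, \emph{Brauer
group of moduli spaces of pairs}, arXiv:1009.5204.

\bibitem[BGG]{BGG} S. B. Bradlow, O. Garc\'{\i}a-Prada and P. B. Gothen,
\emph{Moduli spaces of holomorphic triples over compact Riemann
surfaces}, Math. Ann. \textbf{328} (2004), 299--351.

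\bibitem[CS]{CS} J. B. Carrell and A. J. Sommese, \emph{Some topological
aspects of $\CC^*$ actions on compact Kaehler manifolds}, Comment. Math.
Helv. \textbf{54} (1979), 567--582.

\bibitem[GI]{GI} C. Gangopadhyay and A. Ito, \emph{Birational geometry of
Quot schemes on smooth projective curves via stable pairs},
arXiv:2604.21303.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{Stable pairs on curves
and surfaces}, J. Algebraic Geom. \textbf{4} (1995), 67--104.

\bibitem[HT]{HT} D. Huybrechts and R. P. Thomas,
\emph{Deformation-obstruction theory for complexes via Atiyah and
Kodaira--Spencer classes}, Math. Ann. \textbf{346} (2010), 545--569.

\bibitem[MN]{MN} D. Mumford and P. Newstead, \emph{Periods of a moduli
space of bundles on curves}, Amer. J. Math. \textbf{90} (1968),
1200--1208.

\bibitem[Mu]{Mu} V. Mu\~noz, \emph{Torelli theorem for the moduli spaces
of pairs}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009),
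675--693. Statements and numbering as in arXiv:0806.2527.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, \emph{Deformations of
the moduli space of vector bundles over an algebraic curve}, Ann. of
Math. \textbf{101} (1975), 391--417.

\bibitem[Th]{Th} M. Thaddeus, \emph{Stable pairs, linear systems and the
Verlinde formula}, Invent. Math. \textbf{117} (1994), 317--353.

\end{thebibliography}

\end{document}
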